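\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tol}{\xrightarrow{\mathcal L}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Var}{Var}

\title[Exact recovery and efficient estimation under singular repulsion]{Exact recovery and efficient estimation for interacting particle systems with singular repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $N$ particles with noise variance $\eps_N$ and a singular repulsion of unknown strength $\beta$, observed on a fixed time interval. Amorino, Ma{\l}ecki and Shevchenko constructed an estimator of $\beta$ that is asymptotically normal at the rate $\sqrt{N/\eps_N}$, provided that all mean-field limits carry the same information. We show that the best attainable accuracy changes at an explicit critical value of $N\eps_N$. Above this value, $\beta$ is recovered without error with probability tending to one. Below it, for smooth non-degenerate coefficients, the model is locally asymptotically normal. We compute its Fisher information, which contains a term due to neighbouring particles, and we attain the resulting minimax bound. For Dyson Brownian motion at the critical value, the optimal rate is $N^2$ and the limit law is a multiple of $\chi^2_1$. A single estimator serves in all three regimes. We also obtain Gaussian inference without the common-information hypothesis and, for non-degenerate Lipschitz coefficients, remove the condition linking the observation mesh to $N$.
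\end{abstract}

\maketitle

\section{Introduction}

Eigenvalue diffusions and related particle systems depend on a parameter that measures the strength of their repulsion. A general model is
\begin{equation}\label{eq:system}
dX^i_t=\sqrt{\eps_N}\,\sigma(X^i_t)\,dB^i_t+b(X^i_t)\,dt+\beta S_i(X_t)\,dt,\qquad
S_i(x):=\frac1N\sum_{j\ne i}\frac{H(x_i,x_j)}{x_i-x_j},
\end{equation}
for $i=1,\dots,N$. The functions $b$ and $\sigma$, the symmetric kernel $H\ge0$ and the variance $\eps_N$ are known, while $\beta>0$ is not. The horizon $T$ is fixed and $N\to\infty$.

For mean-field diffusions with regular coefficients, likelihood theory goes back to Kasonga \cite{Kas}, and local asymptotic normality was established by Della Maestra and Hoffmann \cite{DH}. For \eqref{eq:system}, the only results in this asymptotic regime that we know of are those of Amorino, Ma{\l}ecki and Shevchenko \cite{AMS}. They observe that the singularity cancels in the equation for the empirical second moment, and derive from it an estimator $\widehat\beta^{\,c}_N$. Their main theorem gives asymptotic normality at the rate
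\[
r_N:=\sqrt{N/\eps_N},
\]
under the hypothesis that a certain information functional takes one deterministic value on all subsequential mean-field limits. For discrete data with mesh $\Delta_n$, they also require $r_N\Delta_n\to0$. They do not consider lower bounds.

The aim of this paper is to find the best possible accuracy and to remove these two hypotheses. The answer depends on
\[
\lambda_N:=N\eps_N\qquad\text{and}\qquad \lambda_c:=\inf_{x\in\R}\frac{2\beta H(x,x)}{\sigma^2(x)} .
\]
Above the threshold $\lambda_c$, the rate $r_N$ is not optimal, because $\beta$ can be read off the trajectory exactly. For a locally $1/2$-H\"older kernel, this covers every scaling $\eps_N=N^{-\alpha}$ with $0\le\alpha<1$ in the main theorem of \cite{AMS}. Below the threshold, the rate $r_N$ is optimal, and we find and attain the optimal variance. It is strictly smaller than the variance in \cite{AMS} whenever $\lambda_N$ has a positive limit.

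Several ingredients have antecedents. For a single square-root diffusion, the explosion of the information at zero and the non-Gaussian boundary case are known; see Overbeck \cite{Ove} and Ben Alaya and Kebaier \cite{BK}. Collision thresholds for fixed $N$ appear in \cite{RS,CL,LMS}, and existence for \eqref{eq:system} is due to Ma{\l}ecki \cite{Mal}. The link between logarithmic energy and the integral of the cubed density comes from Voiculescu's free entropy \cite{Voi}. For constant $H$, monotonicity of the interaction is a standard tool \cite{CL,GLM}. We also use the Girsanov coupling of \cite{DGW}, martingale estimating functions \cite{BS}, and a normalization similar to that of the Cauchy estimator \cite{SS}.

\subsection{Motivation and main idea}

Let $W_N=\{x\in\R^N:x_1<\dots<x_N\}$, and for $x\in W_N$ put
\[
\Sigma_N(x):=\frac1{N^2}\sum_{i\ne j}\log|x_i-x_j|,\qquad Q(x):=\frac1{N^3}\sum_{i\ne j}\frac1{(x_i-x_j)^2}.
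\]
Dyson Brownian motion corresponds to $\sigma\equiv1$, $b\equiv0$ and $H\equiv1/2$. In this case $N^{-1}\sum_iS_i^2=Q/4$, so the observed Fisher information is $\frac14r_N^2\int_0^TQ(X_t)\,dt$. Up to the first collision, It\^o's formula gives
\begin{equation}\label{eq:dyson}
d\Sigma_N(X_t)=dM_t+(\beta-\lambda_N)Q(X_t)\,dt,\qquad d\langle M\rangle_t=4r_N^{-2}Q(X_t)\,dt,
\end{equation}
where $M$ is a local martingale. If $\lambda_N<\beta$, this identity expresses the information through the increment of the logarithmic energy, which is a macroscopic quantity. If $\lambda_N=\beta$, the information is essentially a Brownian hitting time. If $\lambda_N>\beta$, the energy is driven to $-\infty$, two particles meet, and the information becomes infinite.

No such identity is available for general coefficients. We replace $\Sigma_N$ by a weighted energy that only sees short distances, with the weight chosen so that its drift reproduces the singular part of the information. We also use repeatedly the inequality
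\begin{equation}\label{eq:key}
(d-d')\Bigl(\frac pd-\frac{p'}{d'}\Bigr)=p+p'-\frac{pd'}d-\frac{p'd}{d'}\le\bigl(\sqrt p-\sqrt{p'}\bigr)^2,\qquad d,d'>0,\quad p,p'\ge0 .
\end{equation}

\subsection{Outline}
The assumptions and theorems are stated in Section~\ref{s:results} and applied to examples in Section~\ref{s:examples}. The proofs for continuous data occupy Section~\ref{s:cont}, and the proof for discrete data is in Section~\ref{s:disc}.

\section{Assumptions and main results}\label{s:results}

\subsection{Assumptions}

A solution of \eqref{eq:system} is a continuous $\overline W_N$-valued process that lies in $W_N$ for almost every time and for which each pair term of the drift is integrable on $[0,T]$. The law of $X_0$ does not depend on $\beta$. We write
\[
a:=\sigma^2,\qquad h(x):=H(x,x),\qquad \mu^N_t:=\frac1N\sum_i\delta_{X^i_t},\qquad \Sigma(\nu):=\iint\log|x-y|\,\nu(dx)\nu(dy).
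\]
Divided differences of a function $f$ are denoted by $f[x,y]$ and $f[x,y,z]$. The basic conditions of \cite{AMS} are assumed throughout.
\begin{enumerate}
\item[(A)] We have $0<\eps_N\le1$ and $\eps_N\to\eps$. The functions $b,\sigma,H$ are continuous, with $a(x)+b(x)^2\le K(1+x^2)$ and $H(x,y)\le K(1+|x|)(1+|y|)$.
\item[(I)] The measures $\mu_0^N$ converge weakly, in probability, to a deterministic $\mu_0$, and $\sup_N\E\langle\mu_0^N,x^8\rangle<\infty$.
\end{enumerate}
The next conditions are imposed only where stated.
\begin{enumerate}
\item[(R1)] The functions $b,\sigma,H$ are Lipschitz, and $a,H$ are bounded and bounded away from zero.
\item[(R2)] Condition (R1) holds, and $a,H$ have bounded continuous derivatives up to order two.
\item[(E)] Almost surely $X_0\in W_N$, and $\Sigma_N(X_0)\to\Sigma(\mu_0)>-\infty$ in probability.
\end{enumerate}
By the law of large numbers for $U$-statistics, (E) holds for an ordered i.i.d.\ sample from $\mu_0$ when $\Sigma(\mu_0)>-\infty$.

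Following \cite{AMS}, define
\begin{align*}
Y_N(x)&:=\frac1N\sum_ix_i^2,& A_N(x)&:=\frac1{N^2}\sum_{i<j}H(x_i,x_j),\\
B_N(x)&:=\frac1N\sum_i\bigl(2x_ib(x_i)+\eps_Na(x_i)\bigr),& C_N(x)&:=\frac1N\sum_ix_i^2a(x_i),
\end{align*}
and write $Y_N(t)$ for $Y_N(X_t)$, and similarly for the others. For a Brownian motion $W$,
\begin{equation}\label{eq:Y}
dY_N=2r_N^{-1}\sqrt{C_N}\,dW+(B_N+2\beta A_N)\,dt .
\end{equation}
The estimator of \cite{AMS} is
\[
\widehat\beta^{\,c}_N:=\frac1{2J_N}\int_0^T\frac{A_N}{C_N}\,(dY_N-B_N\,dt),\qquad J_N:=\int_0^T\frac{A_N^2}{C_N}\,dt .
\]
The limiting counterparts of $A_N,C_N,J_N$ are $\mathcal A(\nu)=\frac12\iint H\,d\nu\,d\nu$, $\mathcal C(\nu)=\langle\nu,x^2a\rangle$ and $\mathcal J(\mu)=\int_0^T\mathcal A(\mu_t)^2/\mathcal C(\mu_t)\,dt$. We use the following known facts.
\begin{enumerate}
\item[(F1)] If $H>0$, a solution exists from every point of $\overline W_N$ \cite[Theorems 1 and 5]{Mal}.
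\item[(F2)] We have $\sup_N\E\sup_{t\le T}\langle\mu_t^N,x^8\rangle<\infty$, and $(\mu^N)$ is tight in $C([0,T],\mathcal P(\R))$. Along a convergent subsequence with limit $\mu$, the pair $(A_N,C_N)$ converges in law in $C([0,T],\R^2)$ to $(\mathcal A(\mu_\cdot),\mathcal C(\mu_\cdot))$. The limit has bounded eighth moments and satisfies, for $f\in C_b^2$,
\begin{equation}\label{eq:limit}
\frac d{dt}\langle\mu_t,f\rangle=\Bigl\langle\mu_t,bf'+\frac\eps2af''\Bigr\rangle+\frac\beta2\iint H(x,y)f'[x,y]\,\mu_t(dx)\mu_t(dy).
\end{equation}
See \cite[Lemma 2]{AMS}.
\item[(F3)] Suppose that $H>0$, that $\sigma$ has finitely many zeros, that $C_N(0)>0$ almost surely, and that $\mathcal C(\mu_0)>0$. Then $\inf_tC_N(t)>0$ for large $N$, and $J_N$, $1/J_N$ and $1/\inf_tC_N(t)$ are tight. Along a subsequence on which $\mu^N$ has a deterministic limit $\mu$, we have $J_N\to\mathcal J(\mu)\in(0,\infty)$ and $r_N(\widehat\beta^{\,c}_N-\beta)\tol\mathcal N(0,1/\mathcal J(\mu))$. See \cite[Lemmas 1, 3, 4 and Proposition 1]{AMS}.
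\end{enumerate}

\subsection{Optimal estimation from continuous observations}

Let $H>0$. Put $\varpi=1/a$ if $a$ has no zeros, and $\varpi=1$ otherwise. When $X_s\in W_N$, let $\zeta_s=\inf\{t\ge s:X_t\notin W_N\}$ be the next collision time, and for $s<t<\zeta_s$ set
\[
\widehat\beta_N(s,t):=\frac{\sum_i\int_s^t\varpi(X^i_u)S_i(X_u)\bigl(dX^i_u-b(X^i_u)\,du\bigr)}{\sum_i\int_s^t\varpi(X^i_u)S_i(X_u)^2\,du}.
\]
The denominator is positive because $\sum_ix_iS_i(x)=NA_N(x)>0$. The integrands are continuous, so the stochastic integrals have pathwise versions that do not depend on $\beta$ \cite{Kar}.

We define $\widehat\beta^*_N$ as follows. If some rational $s$ satisfies $X_s\in W_N$ and $\zeta_s\le T$, take the first such $s$ in a fixed enumeration and put $\widehat\beta_N^*=\lim_{t\uparrow\zeta_s}\widehat\beta_N(s,t)$. If $X$ stays in $W_N$ on $[0,T]$, put $\widehat\beta^*_N=\widehat\beta_N(0,T)$. Otherwise put $\widehat\beta_N^*=0$. The definition requires no knowledge of the regime.

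\begin{thm}[Exact recovery]\label{t:exact}
Let $H>0$, and suppose that some $x_0\in\operatorname{supp}\mu_0$ satisfies
\begin{equation}\label{eq:super}
\liminf_{N\to\infty}\lambda_N\,a(x_0)>2\beta h(x_0).
\end{equation}
Assume also that $\omega(1/N)^2=o(\eps_N)$, where $\omega$ is the modulus of continuity of $H$ on $[x_0-1,x_0+1]^2$. Then
\[
\PP(\widehat\beta^*_N=\beta)\longrightarrow1 .
\]
For deterministic initial configurations, $\PP(\widehat\beta_N^*\ne\beta)\le Ce^{-cN}$ with constants $C,c>0$.
\end{thm}

If $\lambda_N\to\infty$, then \eqref{eq:super} follows from the assumption $\mathcal C(\mu_0)>0$ of \cite{AMS}. The condition on $\omega$ is automatic when $\eps>0$. It holds for locally $1/2$-H\"older kernels when $\lambda_N\to\infty$, and for any larger H\"older exponent whenever \eqref{eq:super} holds.

For a probability density $\rho\in L^3(\R)$, define
\[
\T\rho(x):=\mathrm{p.v.}\!\int\frac{\rho(y)}{x-y}\,dy,\qquad \mathcal S\rho(x):=\mathrm{p.v.}\!\int\frac{H(x,y)}{x-y}\rho(y)\,dy .
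\]
We denote by $\PP^N_\theta$ the law of $(X_t)_{t\le T}$ under the parameter $\theta$, and by $Z$ a standard normal variable.

\begin{thm}[Local asymptotic normality and efficiency]\label{t:lan}
Assume (R2), (E) and $\lambda_N\to\lambda\in[0,\lambda_c)$.
\begin{enumerate}[label=(\roman*)]
\item The process $\mu^N$ converges in probability to a deterministic path $\mu$, which has a density $\rho\in L^3([0,T]\times\R)$.
\item Let
\begin{equation}\label{eq:info}
\mathcal I:=\int_0^T\!\!\int_\R\left[\frac{(\mathcal S\rho_t)^2}{a}+\frac{\pi^2}3\,\frac{\lambda h^2}{2\beta h-\lambda a}\,\rho_t^2\right]\rho_t\,dx\,dt .
\end{equation}
There are variables $\Xi_N\tol\mathcal N(0,\mathcal I)$ such that, under $\PP^N_\beta$ and for every bounded sequence $(\theta_N)$,
\[
\log\frac{d\PP^N_{\beta+\theta_N/r_N}}{d\PP^N_\beta}=\theta_N\Xi_N-\frac{\theta_N^2}2\,\mathcal I+o_\PP(1).
\]
\item We have $r_N(\widehat\beta_N^*-\beta)\tol\mathcal N(0,\mathcal I^{-1})$. Let $L\ge0$ be bounded, continuous, even and non-decreasing on $[0,\infty)$. Every sequence of estimators $\widetilde\beta_N$ satisfies
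\[
\lim_{c\to\infty}\liminf_{N\to\infty}\sup_{|\theta|\le c}\E_{\beta+\theta/r_N}L\bigl(r_N(\widetilde\beta_N-\beta)-\theta\bigr)\ge\E L\bigl(Z/\sqrt{\mathcal I}\bigr),
\]
and equality holds for $\widehat\beta^*_N$.
\item We have $\mathcal I\ge\mathcal J(\mu)>0$, and $\mathcal I>\mathcal J(\mu)$ if $\lambda>0$.
\end{enumerate}
\end{thm}

The first term in \eqref{eq:info} is the usual mean-field information. The second comes from neighbouring particles. The threshold is sharp: under (R2), if $\lambda_N\to\lambda\in(\lambda_c,\infty]$, then Theorem~\ref{t:exact} applies to every $\mu_0$ with full support, and to every $\mu_0$ when $h/a$ is constant.

\begin{thm}[The critical case]\label{t:crit}
Consider Dyson Brownian motion with $\eps_N=\lambda/N$ and $\beta=\lambda$, and assume (E). Then $\mu^N$ has a deterministic limit $\mu$, the number $D:=\Sigma(\mu_T)-\Sigma(\mu_0)$ lies in $(0,\infty)$, and
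\[
N^2(\widehat\beta^*_N-\beta)\tol\frac{4\lambda}D\,Z^2 .
\]
For each $\theta>0$, the laws $\PP^N_\beta$ and $\PP^N_{\beta+\theta/N^2}$ are mutually contiguous. Hence no estimator has error $o_\PP(N^{-2})$ under both.
\end{thm}

\subsection{Inference without common information}

Define
\[
\check\beta_N:=\frac1{2K_N}\int_0^T\frac{dY_N-B_N\,dt}{\sqrt{C_N}},\qquad K_N:=\int_0^T\frac{A_N}{\sqrt{C_N}}\,dt .
\]

\begin{thm}[Studentized limits]\label{t:student}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\mathcal A(\mu_0)>0$ and that, almost surely, $A_N$ and $C_N$ are positive on $[0,T]$. Then $1/K_N=O_\PP(1)$, and for every $N$ the variable $r_NK_NT^{-1/2}(\check\beta_N-\beta)$ has exactly the law $\mathcal N(0,1)$.
\item Assume (R1), $\mu_0\ne\delta_0$, and $C_N(0)>0$ almost surely. Then $r_N\sqrt{J_N}\,(\widehat\beta^{\,c}_N-\beta)\tol\mathcal N(0,1)$.
\end{enumerate}
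\end{thm}

The hypotheses of (i) are implied by those used for consistency in either Theorem 1 or Theorem 3 of \cite{AMS}; see Lemma 1 there. Thus Gaussian confidence intervals of length $O_\PP(r_N^{-1})$ exist throughout that setting, degenerate kernels included. Part (ii) removes the common-information hypothesis for the estimator of \cite{AMS} itself.

\subsection{Discrete observations without a mesh condition}

Let $\Delta_n=T/n$ and $t_m=m\Delta_n$. Under (R1), the solution with parameter $\theta$ is a Markov process (Section~\ref{s:stab}), and we denote its semigroup by $P^\theta_t$. Put $w_N=A_N/C_N$ and
\[
\Psi(\theta):=\sum_{m=0}^{n-1}w_N(t_m)\bigl[Y_N(t_{m+1})-P^\theta_{\Delta_n}Y_N(X_{t_m})\bigr],\qquad J^{\,d}_{N,n}:=\Delta_n\sum_{m=0}^{n-1}\frac{A_N(t_m)^2}{C_N(t_m)} .
\]
Let $\Theta\subset(0,\infty)$ be a compact interval with $\beta$ in its interior, and let $\widetilde\beta^{\,d}_{N,n}$ be a measurable minimizer of $|\Psi|$ on $\Theta$.

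\begin{thm}[Discrete observations]\label{t:disc}
Assume the hypotheses of Theorem~\ref{t:student}(ii), and let $n=n_N\to\infty$, however slowly. Then $r_N(\widetilde\beta^{\,d}_{N,n}-\widehat\beta^{\,c}_N)\to0$ in probability, and
\[
r_N\sqrt{J^{\,d}_{N,n}}\,\bigl(\widetilde\beta^{\,d}_{N,n}-\beta\bigr)\tol\mathcal N(0,1).
\]
\end{thm}

\begin{rem}
Some cases are not settled here. We do not know whether the condition on $\omega$ in Theorem~\ref{t:exact} can be dropped when $\eps=0$. The efficiency bound is not proved for degenerate kernels, and the critical case is treated only for Dyson Brownian motion. We make no optimality claim for discrete data.
\end{rem}

\section{Examples}\label{s:examples}

\subsection{Dyson Brownian motion}
Here $\lambda_c=\beta$. Assume (E) and let $\eps_N=\lambda/N$. Formulas \eqref{eq:triple} and \eqref{eq:bruijn} below reduce \eqref{eq:info} to $\mathcal I=D/(4(\beta-\lambda))$. Every value of the parameter is therefore covered:
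\[
\begin{array}{ll}
\beta>\lambda:&N(\widehat\beta_N^*-\beta)\tol\mathcal N\bigl(0,\,4\lambda(\beta-\lambda)/D\bigr),\\[2pt]
\beta=\lambda:&N^2(\widehat\beta_N^*-\beta)\tol4\lambda Z^2/D,\\[2pt]
\beta<\lambda:&\PP(\widehat\beta^*_N=\beta)\to1 .
\end{array}
\]
For $\beta>\lambda$, the first term of \eqref{eq:info} equals $D/(4\beta)$, and it is at least $\mathcal J(\mu)$. The asymptotic variance of $\widehat\beta^{\,c}_N$ thus exceeds the optimal one by a factor of at least $\beta/(\beta-\lambda)$. This factor is $2$ for the eigenvalues of Hermitian Brownian motion, where $\beta=2$ and $\lambda=1$.

\subsection{Dyson Ornstein--Uhlenbeck process}
Now take $b(x)=-\gamma x$ with $\gamma>0$. Condition (R2) holds and again $\lambda_c=\beta$. By \eqref{eq:Y},
\[
P^\theta_tY_N=e^{-2\gamma t}Y_N+\Bigl(\eps_N+\frac{\theta(N-1)}{2N}\Bigr)\frac{1-e^{-2\gamma t}}{2\gamma}.
\]
Hence $\Psi$ is affine and $\widetilde\beta^{\,d}_{N,n}$ is explicit. For general coefficients, $P^\theta_tY_N$ has to be computed numerically.

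\section{Continuous observations}\label{s:cont}

We write $\av(f)=N^{-1}\sum_if_i$, $\av_2(f)=N^{-2}\sum_{i\ne j}f_{ij}$ and $\|x\|^2=\av(x^2)$. Inside these averages, a function on $\R$ is evaluated at the particles. The gaps are $g_i=x_{i+1}-x_i$. Constants $c,C>0$ do not depend on $N$, on $n$, or on the truncation parameter $\eta$ introduced below.

\subsection{Collisions and exact recovery}

\begin{lemma}[A collision reveals the parameter]\label{l:reveal}
Let $H>0$ and fix $s$. Almost surely on the event $\{X_s\in W_N,\ \zeta_s\le T\}$, we have $\widehat\beta_N(s,t)\to\beta$ as $t\uparrow\zeta_s$.
\end{lemma}

\begin{proof}
By symmetry of $H$,
\[
-\sum_{j\le i}S_j(x)=\frac1N\sum_{j\le i<l}\frac{H(x_j,x_l)}{x_l-x_j}\ge\frac{H(x_i,x_{i+1})}{Ng_i}.
\]
Along a given path, each $1/g_i$ is therefore bounded by a finite multiple of the Euclidean norm $|S|$. By It\^o's formula, the drift of $\log g_i$ and the density of its quadratic variation are then bounded by a finite multiple of $1+|S|^2$. On the event $\int_s^{\zeta_s}|S|^2du<\infty$, every $\log g_i$ would thus have a finite limit at $\zeta_s$, contradicting the definition of $\zeta_s$. So the denominator $\Gamma_t$ of $\widehat\beta_N(s,t)$ tends to infinity.

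The error $\widehat\beta_N(s,t)-\beta$ equals $M_t/\Gamma_t$, where $M$ is a continuous local martingale with $\langle M\rangle_t\le\Gamma_t\sup_{i,u}(\varpi a)(X^i_u)$. The Dambis--Dubins--Schwarz theorem and the strong law for Brownian motion give $M_t/\Gamma_t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
By Lemma~\ref{l:reveal} and continuity of the paths, it suffices to show that, with high probability, a collision occurs after some collision-free time. Let $N$ be large. By \eqref{eq:super}, we can choose $d\in(0,1/4]$ and $0<\gamma_0<\gamma_1<\gamma_2<1$ such that, with $U=[x_0-2d,x_0+2d]$ and $a_-=\min_Ua>0$,
\[
2\beta\max_{U^2}H\le\gamma_0\lambda_Na_- .
\]

\emph{Step 1: a block of particles stays in $U$.} Let $f_-:\R\to[0,1]$ be a $C^2$ function equal to one on $(-\infty,x_0-2d]$ and to zero on $[x_0-d,\infty)$. Let $f_+$ be its reflection about $x_0$. Put $p_\pm=\langle\mu_0,f_\pm\rangle$ and $c_0=(1-p_--p_+)/8$. Since $x_0\in\operatorname{supp}\mu_0$, we have $c_0>0$. Let $\tau$ be the first time at which $\langle\mu^N_t,f_\pm\rangle\ge p_\pm+2c_0$ for one of the two signs.

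The derivatives $f_\pm'$ have compact support, so $H(x,y)f'_\pm[x,y]$ is bounded by (A). Hence $\langle\mu_t^N,f_\pm\rangle$ has a bounded drift and quadratic variation at most $Cr_N^{-2}$. For a small fixed $t_0\in(0,T]$, the exponential martingale inequality gives
\begin{equation}\label{eq:tau}
\PP(\tau\le t_0)\le\PP\Bigl(\max_\pm|\langle\mu_0^N,f_\pm\rangle-p_\pm|>c_0\Bigr)+2e^{-cr_N^2}.
\end{equation}
Before $\tau$, all particles with $p_-+2c_0\le i/N\le1-p_+-2c_0$ lie in $U$. Let $\mathcal G$ be the set of indices of the gaps between these particles. There are at least $3c_0N$ such gaps, of total length at most one. With $L=2/c_0$, at least $2c_0N$ of them are therefore no larger than $L/(2N)$.

\emph{Step 2: the drift of a gap.} Let $x<y$ be neighbouring particles in $U$, and let $g=y-x$. The drift of $g$ is
\[
b(y)-b(x)+\frac{2\beta H(x,y)}{Ng}+\frac\beta N\sum_z\Bigl(\frac{H(y,z)}{y-z}-\frac{H(x,z)}{x-z}\Bigr),
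\]
where $z$ runs over the other particles. If $|z-x_0|>1$, the summand is bounded by (A). Otherwise, apply \eqref{eq:key} to the distances from $z$ to $x$ and to $y$, which differ by $g$. The summand is then at most
\[
g^{-1}\bigl(\sqrt{H(y,z)}-\sqrt{H(x,z)}\bigr)^2\le C\omega(g)^2/g .
\]
Since $\omega(L/N)^2\le C\omega(1/N)^2=o(\eps_N)$, the drift is at most $\gamma_1\eps_Na_-/g+C_1$ whenever $g\le L/N$. The quadratic variation of $g$ has density at least $2\eps_Na_-$.

\emph{Step 3: a Lyapunov function.} Put
\[
\phi(g):=\int_0^{Ng/L}y^{-\gamma_2}e^{-my}(1-y)_+^2\,dy,
\]
where the constant $m$ satisfies $m\lambda_Na_-\ge C_1L$ for large $N$. This function is bounded uniformly in $N$, non-decreasing, of class $C^2$ on $(0,\infty)$, and constant on $[L/N,\infty)$. Moreover, $\phi''\le-(\gamma_2/g+mN/L)\phi'$. By Step 2, the drift of $\phi(g)$ is at most
\[
-(\gamma_2-\gamma_1)\eps_Na_-\phi'(g)/g .
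\]
This is never positive, and it is at most $-c\eps_NN^2$ when $g\le L/(2N)$. Consequently,
\[
\Phi:=1+\frac1N\sum_{i\in\mathcal G}\phi(g_i)
\]
takes values in $[1,C]$ and has drift at most $-c\eps_NN^2\Phi$, as long as $X_t\in W_N$ and $t<\tau$.

By Fubini's theorem, there is a deterministic $s\le t_0/2$ with $X_s\in W_N$ almost surely. The process $e^{c\eps_NN^2(t-s)}\Phi(X_t)$ is a positive local supermartingale on $[s,\zeta_s\wedge\tau)$. Fatou's lemma yields
\[
\PP(\zeta_s\wedge\tau>t_0)\le Ce^{-c\eps_NN^2t_0/2}.
\]
Since $\eps_NN^2\ge cN$ and $r_N^2\ge N$, this bound and \eqref{eq:tau} prove both assertions.
\end{proof}

\subsection{Stability and the studentized limits}\label{s:stab}

In the next two lemmas, (R1) is assumed and the parameters range over a compact subset of $(0,\infty)$.

\begin{lemma}[Stability]\label{l:stab}
Let $X$ solve \eqref{eq:system} with parameter $\theta$. Let $X'$ solve it with parameter $\theta'$, the same Brownian motions, and an additional drift $\sqrt{\eps_N}\,\sigma(X'^i_t)\alpha^i_t$, where $\alpha$ is progressively measurable. Then, for $t\le T$,
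\[
\E\|X_t-X'_t\|^2\le C\Bigl(\E\|X_0-X_0'\|^2+t|\theta-\theta'|^2+\eps_N\E\int_0^t\|\alpha_s\|^2ds\Bigr).
\]
If $X_0=x$, then $\E\|X_t-x\|^2\le Ct(1+\|x\|^2)$.
\end{lemma}

\begin{proof}
Let $x,x'\in W_N$. Pair the indices $(i,j)$ and $(j,i)$, apply \eqref{eq:key}, and use that $\sqrt H$ is bounded and Lipschitz:
\begin{align*}
\av\bigl((x-x')(\theta S(x)-\theta'S(x'))\bigr)&\le\tfrac12\av_2\Bigl(\bigl(\sqrt{\theta H(x_i,x_j)}-\sqrt{\theta'H(x'_i,x'_j)}\bigr)^2\Bigr)\\
&\le C\bigl(\|x-x'\|^2+|\theta-\theta'|^2\bigr).
\end{align*}
The other terms in the drift of $\|X-X'\|^2$ are at most $C(\|X-X'\|^2+\eps_N\|\alpha\|^2)$. Localization and Gronwall's lemma give the first bound. The second follows in the same way from
\[
\av\bigl((y-x)S(y)\bigr)=\tfrac12\av_2\Bigl(H(y_i,y_j)\Bigl(1-\frac{x_i-x_j}{y_i-y_j}\Bigr)\Bigr)\le C,\qquad x\in\overline W_N,\ y\in W_N.\qedhere
\]
\end{proof}

In particular, pathwise uniqueness holds. By (F1) and the Yamada--Watanabe theorem, solutions are strong and Markov.

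\begin{lemma}[Concentration]\label{l:var}
Suppose that $|F(x)-F(y)|\le(1+\|x\|+\|y\|)\|x-y\|$ on $\overline W_N$. If $X_0=x$ and $t\le T$, then $\Var F(X_t)\le Cr_N^{-2}(1+\|x\|^2)$.
\end{lemma}

\begin{proof}
Let $G$ be a centred functional of $(B_s)_{s\le t}$ with $|G|\le1/2$, and put $\widetilde\PP=(1+G)\PP$. Write the density process as $\mathcal Z_s=1+\int_0^s\psi\cdot dB\ge1/2$, and let $\alpha=\psi/\mathcal Z$. Then $B'=B-\int\alpha\,ds$ is a Brownian motion under $\widetilde\PP$, and
\[
\widetilde\E\int_0^t\|\alpha_s\|^2ds=\frac1N\E\int_0^t\frac{|\psi_s|^2}{\mathcal Z_s}\,ds\le\frac2N\E G^2 .
\]
Let $\widetilde X$ be the solution of \eqref{eq:system} started from $x$ and driven by $B'$. Its law under $\widetilde\PP$ is the law of $X$ under $\PP$. Under $\widetilde\PP$, the process $X$ solves the same equation with the additional drift of Lemma~\ref{l:stab}. That lemma and the Cauchy--Schwarz inequality give
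\[
\E[GF(X_t)]=\widetilde\E\bigl[F(X_t)-F(\widetilde X_t)\bigr]\le C(1+\|x\|)\,r_N^{-1}(\E G^2)^{1/2}.
\]
By homogeneity and density, this holds for every centred $G\in L^2$. Take $G=F(X_t)-\E F(X_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:student}]
(i) By \eqref{eq:Y}, $r_NK_N(\check\beta_N-\beta)=W_T$. Also, $K_N\ge(\sup_tC_N)^{-1/2}\int_0^TA_N\,dt$. By (F2), $\sup_tC_N$ is tight, and every limit in law of $\int_0^TA_N\,dt$ has the form $\int_0^T\mathcal A(\mu_t)\,dt$. This integral is positive, since the integrand is non-negative, continuous and positive at zero. Hence $1/K_N$ is tight.

(ii) Let $f$ be bounded and Lipschitz, and let $F=\av(f)$. By Lemma~\ref{l:stab}, $P_t^\beta F$ is Lipschitz for $\|\cdot\|$, uniformly in $N$. The distance $\|x-x'\|$ between two ordered configurations is the quadratic Wasserstein distance $\mathcal W_2$ between their empirical measures. Conditioning on $X_0$ and using Lemma~\ref{l:var} and (I), we obtain
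\[
\Var\langle\mu^N_t,f\rangle\le Cr_N^{-2}+C\,\E\,\mathcal W_2(\mu_0^N,\mu_0)^2\longrightarrow0 .
\]
Every subsequential limit of $\mu^N$ is therefore deterministic. By (F2) and (F3), every subsequence has a further subsequence along which the studentized error converges in law to $\mathcal N(0,1)$. This proves the claim.
\end{proof}

\subsection{A truncated logarithmic energy}\label{s:energy}

The hypotheses of Theorem~\ref{t:lan} are in force in this subsection and the next. For $x\in W_N$, put
\[
u_i:=\frac1N\sum_{j\ne i}\frac1{x_i-x_j},\qquad v_i:=\frac1{N^2}\sum_{j\ne i}\frac1{(x_i-x_j)^2},
\]
so that $Q=\av(v)$. Symmetrizing over two and over three indices gives
\begin{equation}\label{eq:sym}
\av(fu)=\frac12\av_2\bigl(f[x_i,x_j]\bigr),\qquad \av\bigl(f(u^2-v)\bigr)=\frac1{3N^3}\sum_{i,j,k\text{ distinct}}f[x_i,x_j,x_k].
\end{equation}
In particular, $\|u\|^2=Q$. By (R2), the function $R(x,y):=(H(x,y)-h(x))/(x-y)$ belongs to $C^1_b(\R^2)$. Thus
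\begin{equation}\label{eq:split}
S_i=h(x_i)u_i+\bar R(x_i),\qquad \bar R(y):=\frac1N\sum_jR(y,x_j)-\frac1NR(y,y),
\end{equation}
where $\bar R$ is bounded and Lipschitz, uniformly in $N$ and in the configuration.

For $\eta\in(0,1]$, define
\[
\ell_\eta(z):=-\frac12\log\Bigl(1+\frac{\eta^2}{z^2}\Bigr),\qquad k_\eta(z):=\frac z{z^2+\eta^2}.
\]
Then $\ell_\eta'=1/z-k_\eta$ and $|z\ell_\eta'|\le2|\ell_\eta|$, and $|\ell_\eta(z)|\le C_s(\eta/|z|)^s$ for $0<s\le1$. Set
\[
u_i^\eta:=\frac1N\sum_jk_\eta(x_i-x_j),\qquad p_i:=\frac1N\sum_{j\ne i}|\ell_\eta(x_i-x_j)|,\qquad \xi_{ij}:=\frac{|i-j|}{N|x_i-x_j|}.
\]
For $i<j$, Jensen's inequality gives $\xi_{ij}^2\le N^{-2}(j-i)^{-1}\sum_{l=i}^{j-1}g_l^{-2}$. Summing first over the pairs with a given value of $j-i$, we find $\av_2(\xi^2)\le Q$. H\"older's inequality then yields
\begin{equation}\label{eq:p}
\|p\|^2\le C\eta^{1/2}\av_2\Bigl(\xi_{ij}^{1/2}\frac{N^{1/2}}{|i-j|^{1/2}}\Bigr)\le C\eta^{1/2}Q^{1/4}\av_2\Bigl(\frac{N^{2/3}}{|i-j|^{2/3}}\Bigr)^{3/4}\le C\eta^{1/2}Q^{1/4}.
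\end{equation}

Since $\lambda<\lambda_c$, the function $\kappa:=2\beta h-\lambda a$ is bounded away from zero. The weight $w:=h^2/(a\kappa)$ therefore belongs to $C^2_b$ and has a positive lower bound. Our energy is
\[
F_\eta(x):=\av_2\bigl(w(x_i)\,\ell_\eta(x_i-x_j)\bigr)\le0 .
\]

\begin{lemma}[Dynamics of the energy]\label{l:gen}
Let $\mathcal L$ be the generator of \eqref{eq:system}. On $W_N$,
\begin{equation}\label{eq:gen}
\mathcal LF_\eta=\av\Bigl(\frac{h^2}au^2\Bigr)+\lambda\av\bigl(wa(u^2-v)\bigr)-2\beta\av(wh\,u^\eta u)+e,
\end{equation}
where $|e|\le(C\eta^{1/4}+\epsilon_{N,\eta})(1+\|x\|^2+Q)$ for constants $\epsilon_{N,\eta}$ that tend to zero as $N\to\infty$. Moreover, $\|N\nabla F_\eta\|^2\le C_\eta(1+Q)$.
\end{lemma}

\begin{proof}
Write $w_i=w(x_i)$, $\ell_{ij}=\ell_\eta(x_i-x_j)$, and similarly for derivatives. Then
\[
N\partial_iF_\eta=\frac1N\sum_{j\ne i}\bigl(w_i'\ell_{ij}+(w_i+w_j)\ell'_{ij}\bigr)=2w_i(u_i-u_i^\eta)+e_i,\qquad|e_i|\le Cp_i,
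\]
because $|w_j-w_i||\ell_{ij}'|\le C|\ell_{ij}|$. This proves the gradient bound.

By \eqref{eq:split}, the first-order part of $\mathcal LF_\eta$ is the average of $N\partial_iF_\eta$ against $b+\beta\bar R+\beta hu$. The terms $e_i$ contribute at most $C\|p\|(1+\|x\|+\sqrt Q)$ in absolute value. The function $f=w(b+\beta\bar R)$ satisfies $|f(y)-f(z)|\le C(1+|y|)|y-z|$, so
\[
\bigl|2\av\bigl(f(u-u^\eta)\bigr)\bigr|=\bigl|\av_2\bigl((f(x_i)-f(x_j))\ell'_{ij}\bigr)\bigr|\le C(1+\|x\|)\|p\|.
\]
By \eqref{eq:p}, the first-order part therefore equals $2\beta\av(wh(u-u^\eta)u)$, up to an error bounded by $C\eta^{1/4}(1+\|x\|^2+Q)$.

Next,
\[
N\partial_{ii}F_\eta=\frac1N\sum_{j\ne i}\bigl(w_i''\ell_{ij}+2w_i'\ell'_{ij}+(w_i+w_j)\ell''_{ij}\bigr).
\]
Each summand differs from $-2w_i(x_i-x_j)^{-2}$ by at most $C(\eta^{-2}+|x_i-x_j|^{-1})$. Also, $\av_2(|x_i-x_j|^{-1})\le\sqrt{NQ}$. The second-order part of $\mathcal LF_\eta$ is thus $-\lambda_N\av(wav)$, up to an error bounded by $C\eps_N(\eta^{-2}+\sqrt{NQ})$. Since $\eps_N\le C/N$, this error is of the stated form, as is the error made by replacing $\lambda_N$ with $\lambda$. Finally, $w(2\beta h-\lambda a)=h^2/a$, which gives \eqref{eq:gen}.
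\end{proof}

Let $\Sigma^\eta(\nu):=\frac12\iint\log((x-y)^2+\eta^2)\,\nu(dx)\nu(dy)$. If $\nu$ is the empirical measure of $x$, then
\begin{equation}\label{eq:avp}
\av(p)=\Sigma^\eta(\nu)-\Sigma_N(x)-N^{-1}\log\eta .
\end{equation}
By (I) and (E), at time zero this converges in probability to $\Sigma^\eta(\mu_0)-\Sigma(\mu_0)$, which decreases to zero with $\eta$. Since $|F_\eta|\le C\av(p)$, the sequence $F_\eta(X_0)$ is tight, and
\begin{equation}\label{eq:F0}
F_\eta(X_0)\to0\quad\text{in probability, as $N\to\infty$ and then $\eta\to0$.}
\end{equation}

\begin{lemma}[A priori bound]\label{l:apriori}
For all large $N$, there are almost surely no collisions under any parameter in a fixed neighbourhood of $\beta$. Under $\beta$, we have $\int_0^TQ(X_t)\,dt=O_\PP(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, the second and third terms of \eqref{eq:gen} are bounded by $C_\eta$, while the first is at least $cQ$. Fixing a small $\eta$, we obtain for large $N$
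\[
\mathcal LF_\eta\ge cQ-C(1+\|x\|^2).
\]
Replacing $\beta$ by $\beta'$ changes the left-hand side by at most $C|\beta'-\beta|(1+Q)$. So the inequality persists, with other constants, for $\beta'$ near $\beta$.

Let $\tau_k$ be the first time at which $\min_ig_i\le1/k$ or $\|X_t\|\ge k$, and let $\Omega_L=\{F_\eta(X_0)\ge-L\}$. It\^o's formula and (F2) give
\[
\E\Bigl[\mathbf 1_{\Omega_L}\Bigl(-F_\eta(X_{T\wedge\tau_k})+c\int_0^{T\wedge\tau_k}Q(X_t)\,dt\Bigr)\Bigr]\le L+C .
\]
The function $-F_\eta$ is non-negative and tends to infinity at a collision. Both claims follow from Fatou's lemma and the tightness of $F_\eta(X_0)$.
\end{proof}

\subsection{Mean-field limit and Fisher information}

We recall some facts on the Hilbert transform \cite[Section 5.1]{Gra}. For $1<r<\infty$, the operator $\T$ is bounded on $L^r$. Both its truncated integrals and $k_\eta*f$ converge to $\T f$ in $L^r$, and these approximations are uniformly bounded operators. For $\rho\in L^3$, one has $(\T\rho)^2=\pi^2\rho^2+2\T(\rho\T\rho)$.

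Let $f$ be bounded and Lipschitz, $\phi\in L^1\cap L^3$ and $\psi\in L^1\cap L^{3/2}$. Truncation of the kernel shows that
\begin{equation}\label{eq:comm}
\iint f[x,y]\,\phi(x)\psi(y)\,dx\,dy=\int f\,(\phi\T\psi+\psi\T\phi)\,dx .
\end{equation}
Now let $f\in C_b^2$, and let $\rho\in L^3$ be a probability density. Apply \eqref{eq:comm} first in $(y,z)$ to the function $f[x,\cdot]$, and then in $(x,y)$. This gives
\begin{equation}\label{eq:triple}
\begin{aligned}
\iiint f[x,y,z]\,\rho(x)\rho(y)\rho(z)\,dx\,dy\,dz&=2\iint f[x,y]\,\rho(x)(\rho\T\rho)(y)\,dx\,dy\\
&=\int f\bigl(3(\T\rho)^2-\pi^2\rho^2\bigr)\rho\,dx .
\end{aligned}
\end{equation}

\begin{lemma}[Mean-field limit]\label{l:mf}
Theorem~\ref{t:lan}(i) holds. The quantile function $q_t$ of $\mu_t$ is an absolutely continuous curve in $L^2(0,1)$, with
\begin{equation}\label{eq:quantile}
\dot q_t=(b+\beta\mathcal S\rho_t)\circ q_t\quad\text{for almost every }t .
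\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: density.} Let $\rho^N=\sum_{i<N}(Ng_i)^{-1}\mathbf 1_{[x_i,x_{i+1})}$. Then $\int(\rho^N)^3\le Q$, and the distribution functions of $\rho^N$ and of the empirical measure differ by at most $1/N$. For $\phi\in C^1_c((0,T)\times\R)$, it follows that
\[
\Bigl|\int_0^T\langle\mu_t^N,\phi_t\rangle\,dt\Bigr|\le\Bigl(\int_0^TQ(X_t)\,dt\Bigr)^{1/3}\|\phi\|_{L^{3/2}}+\frac{C_\phi}N .
\]
By Lemma~\ref{l:apriori}, we may pass to subsequences along which $(\mu^N,\int_0^TQ\,dt)$ converges in law. By duality, every limit $\mu$ almost surely has a density in $L^3([0,T]\times\R)$. It remains to show that \eqref{eq:limit}, in which now $\eps=0$, has at most one such solution with bounded eighth moments.

\emph{Step 2: the quantile equation.} Let $\rho\in L^3$ be a probability density and $\psi\in L^2(\rho)$. Then $\psi\rho\in L^{3/2}$ by H\"older's inequality. Since $\mathcal S\rho=h\T\rho+\int R(\cdot,y)\rho(y)\,dy$, we obtain
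\begin{equation}\label{eq:pv}
\int\psi\,\mathcal S\rho\,\rho\,dx=\lim_{\delta\downarrow0}\frac12\iint_{|x-y|>\delta}H(x,y)\,\psi[x,y]\,\rho(x)\rho(y)\,dx\,dy .
\end{equation}
Thus \eqref{eq:limit} is the continuity equation with velocity $V_t=b+\beta\mathcal S\rho_t$, and $\int_0^T\!\int V_t^2\rho_t<\infty$. A weakly continuous solution of the continuity equation with such a velocity is absolutely continuous for $\mathcal W_2$ \cite[Theorem 8.3.1]{AGS}. Equivalently, $q$ is absolutely continuous in $L^2(0,1)$.

Differentiate $\int_0^1f(q_t)\,ds$ for a countable dense family of derivatives $f'\in C_c^\infty$. For almost every $t$, this shows that $\dot q_t-V_t\circ q_t$ is orthogonal to all the functions $f'\circ q_t$. These are dense in $L^2(0,1)$ when $\mu_t$ has no atoms. This proves \eqref{eq:quantile}.

\emph{Step 3: uniqueness.} Let $q$ and $\tilde q$ correspond to two solutions. For $s,s'\in(0,1)$, put $d=|q_t(s)-q_t(s')|$ and $H_q=H(q_t(s),q_t(s'))$, and define $\tilde d$ and $H_{\tilde q}$ likewise. Apply \eqref{eq:pv} with $\psi\circ q_t=q_t-\tilde q_t$, and then with the two solutions exchanged. By monotone convergence and \eqref{eq:key},
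\begin{align*}
\int_0^1(q_t-\tilde q_t)\bigl(\mathcal S\rho_t\circ q_t-\mathcal S\tilde\rho_t\circ\tilde q_t\bigr)ds
&=\frac12\iint\Bigl[H_q\Bigl(1-\frac{\tilde d}d\Bigr)+H_{\tilde q}\Bigl(1-\frac d{\tilde d}\Bigr)\Bigr]ds\,ds'\\
&\le\frac12\iint\bigl(\sqrt{H_q}-\sqrt{H_{\tilde q}}\bigr)^2ds\,ds'\le C\|q_t-\tilde q_t\|_{L^2}^2 .
\end{align*}
Since $b$ is Lipschitz, Gronwall's lemma gives $q=\tilde q$.
\end{proof}

\begin{lemma}[Limit of the information]\label{l:info}
We have $\int_0^T\av(S^2/a)(X_t)\,dt\to\mathcal I$ in probability.
\end{lemma}

\begin{proof}
Let $f\in C^2_b$. By \eqref{eq:sym}, each of the averages below is, up to $O(1/N)$, the integral of a fixed bounded continuous function against $(\mu_t^N)^{\otimes3}$. Write $\bar R_t=\int R(\cdot,y)\rho_t(y)\,dy$. Lemma~\ref{l:mf}, \eqref{eq:comm} and \eqref{eq:triple} give the following limits in $L^1(\Omega\times[0,T])$:
\begin{equation}\label{eq:lims}
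\begin{aligned}
\av\bigl(f(u^2-v)\bigr)&\to\int f\Bigl((\T\rho_t)^2-\frac{\pi^2}3\rho_t^2\Bigr)\rho_t,&\quad
\av(fu^\eta u)&\to\int f\,(k_\eta*\rho_t)\,\T\rho_t\,\rho_t,\\
\av(f\bar Ru)&\to\int f\,\bar R_t\,\T\rho_t\,\rho_t,&
\av(f\bar R^2)&\to\int f\,\bar R_t^2\,\rho_t .
\end{aligned}
\end{equation}
As $\eta\to0$, the limit of $\av(fu^\eta u)$ converges in $L^1(0,T)$ to $\int f(\T\rho_t)^2\rho_t$.

Put
\[
U_N(t):=\int_0^t\av\Bigl(\frac{h^2}au^2\Bigr)(X_s)\,ds,\qquad
U(t):=\int_0^t\!\!\int\Bigl[\frac{h^2}a(\T\rho_s)^2+\frac{\pi^2}3\frac{\lambda h^2}\kappa\rho_s^2\Bigr]\rho_s\,dx\,ds .
\]
By Lemmas~\ref{l:gen} and~\ref{l:apriori}, the martingale part of $F_\eta(X_t)$ has quadratic variation $O_\PP(r_N^{-2})$ for fixed $\eta$. Integrate \eqref{eq:gen} in time, and use \eqref{eq:F0}, \eqref{eq:lims}, Lemma~\ref{l:apriori} and (F2). We find
\begin{equation}\label{eq:UN}
\sup_{t\le T}\bigl|U_N(t)-F_\eta(X_t)-U(t)\bigr|\to0\quad\text{in probability, as $N\to\infty$ and then $\eta\to0$.}
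\end{equation}
Since $F_\eta\le0$, this gives $U_N(T)\le U(T)+o_\PP(1)$.

For the reverse inequality, \eqref{eq:p} shows that $\int_0^T|F_\eta(X_t)|\,dt\le C\eta^{1/4}\int_0^T(1+Q)\,dt$. Average \eqref{eq:UN} over $t\in[T-s,T]$ and use that $U_N$ and $U$ are non-decreasing. It follows that $U_N(T)\ge U(T-s)-o_\PP(1)$ for every $s\in(0,T)$. By continuity of $U$, we conclude that $U_N(T)\to U(T)$. Finally, expand $S^2/a$ by \eqref{eq:split} and apply the second line of \eqref{eq:lims}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lan}]
Part (i) is Lemma~\ref{l:mf}. The coefficients of \eqref{eq:system} are locally Lipschitz on $W_N$. Suppose that no collision occurs under $\beta$ or under $\beta'$. Girsanov's theorem, applied up to the times $\tau_k$ of Lemma~\ref{l:apriori}, then shows that the two laws are equivalent, with
\begin{equation}\label{eq:lik}
\begin{gathered}
\log\frac{d\PP^N_{\beta'}}{d\PP^N_\beta}=(\beta'-\beta)\Lambda_N-\frac{(\beta'-\beta)^2}2I_N,\\
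\Lambda_N:=\sum_i\int_0^T\frac{S_i(X_t)}{\sqrt{\eps_N}\,\sigma(X_t^i)}\,dB^i_t,\qquad I_N:=r_N^2\int_0^T\av\Bigl(\frac{S^2}a\Bigr)(X_t)\,dt .
\end{gathered}
\end{equation}
Here $I_N$ is the quadratic variation of $\Lambda_N$, and $\widehat\beta_N^*-\beta=\Lambda_N/I_N$. By Lemma~\ref{l:apriori}, this applies to all $\beta'$ near $\beta$ when $N$ is large. Lemma~\ref{l:info} and the central limit theorem for continuous martingales give $\Xi_N:=\Lambda_N/r_N\tol\mathcal N(0,\mathcal I)$. This proves (ii).

By \eqref{eq:pv} with $\psi(x)=x$, we have $\mathcal A(\mu_t)=\int x\,\mathcal S\rho_t\,\rho_t\,dx$ for almost every $t$. The Cauchy--Schwarz inequality gives
\[
0<\frac{\mathcal A(\mu_t)^2}{\mathcal C(\mu_t)}\le\int\frac{(\mathcal S\rho_t)^2}a\,\rho_t\,dx,
\]
which proves (iv).

Finally, $r_N(\widehat\beta^*_N-\beta)=\Xi_N/\mathcal I+o_\PP(1)$. By Le Cam's third lemma, $r_N(\widehat\beta_N^*-\beta)-\theta_N\tol\mathcal N(0,\mathcal I^{-1})$ under $\beta+\theta_N/r_N$, for every bounded sequence $(\theta_N)$. This gives the assertions about $\widehat\beta^*_N$ in (iii). The lower bound is H\'ajek's local asymptotic minimax theorem \cite[Theorem II.12.1]{IH}, applied to (ii).
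\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
A continuous local martingale cannot tend to $-\infty$. Hence \eqref{eq:dyson} excludes collisions under every parameter $\beta'\ge\lambda$, and \eqref{eq:lik} applies. For $\beta=\lambda$, we have
\begin{equation}\label{eq:crit}
M_t=\Sigma_N(X_t)-\Sigma_N(X_0),\qquad\Lambda_N=\frac{N^2}{4\lambda}M_T,\qquad I_N=\frac{N^4}{16\lambda^2}\langle M\rangle_T .
\end{equation}

\emph{Step 1: the limiting energy.} Let $X'$ have the same parameter, initial configuration and Brownian motions as $X$, but noise variance $\eps_N/2$. Theorem~\ref{t:lan} applies to $X'$; call its limit $\mu$. By \eqref{eq:key}, $\E\|X_t-X_t'\|^2\le\eps_NT$. Together with (F2), this shows that $\mu^N\to\mu$ in probability. By \eqref{eq:quantile},
\[
\Sigma^\eta(\mu_t)=\Sigma^\eta(\mu_0)+\beta\int_0^t\!\!\int(k_\eta*\rho_s)\,\T\rho_s\,\rho_s\,dx\,ds .
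\]
As $\eta\to0$, it follows that $\Sigma^\eta(\mu_t)$ converges uniformly in $t$ to
\begin{equation}\label{eq:bruijn}
\Sigma(\mu_t)=\Sigma(\mu_0)+\beta\int_0^t\!\!\int(\T\rho_s)^2\rho_s\,dx\,ds .
\end{equation}
By \eqref{eq:triple} with $f=1$, the inner integral equals $\frac{\pi^2}3\int\rho_s^3>0$. So $t\mapsto\Sigma(\mu_t)$ is continuous and strictly increasing, and $0<D<\infty$.

\emph{Step 2: the maximum of $M$.} By (F2), $\Sigma^\eta(\mu_t^N)\to\Sigma^\eta(\mu_t)$ in probability, uniformly in $t$. Since $\av(p)\ge0$, formula \eqref{eq:avp}, Step 1 and (E) give $\max_{t\le T}M_t\le D+o_\PP(1)$.

For the reverse bound, note that $N^{-2}\sum_iiX^i_t$ has drift $\frac\beta4\av_2(\xi)$. Hence $\E\int_0^T\av_2(\xi)\,dt\le C$ by (F2). H\"older's inequality gives
\[
\av(p)\le C\eta^{1/3}\av_2\Bigl(\xi_{ij}^{1/3}\frac{N^{1/3}}{|i-j|^{1/3}}\Bigr)\le C\eta^{1/3}\av_2(\xi)^{1/3}.
\]
By \eqref{eq:avp}, $\int_0^T|\Sigma_N(X_t)-\Sigma(\mu_t)|\,dt\to0$ in probability. Since $\Sigma(\mu_t)$ is continuous at $T$, we conclude that $\max_{t\le T}M_t\to D$ in probability.

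\emph{Step 3: time change.} On an extension of the probability space, write $M_t=\widetilde W(\langle M\rangle_t)$ for a Brownian motion $\widetilde W$. Let $\tau(y)$ be its hitting time of $y$. By Step 2, for every $\delta\in(0,D)$,
\[
\PP\bigl(\tau(D-\delta)\le\langle M\rangle_T\le\tau(D+\delta)\bigr)\to1 .
\]
The law of $\widetilde W$ does not depend on $N$, and $\tau(D\pm\delta)\to\tau(D)$ almost surely as $\delta\to0$. Hence $\langle M\rangle_T-\tau(D)\to0$ in probability. By continuity of $\widetilde W$, also $M_T\to D$ in probability. Since $\tau(D)$ has the law of $D^2/Z^2$, \eqref{eq:crit} gives
\[
N^2(\widehat\beta^*_N-\beta)=\frac{4\lambda M_T}{\langle M\rangle_T}\tol\frac{4\lambda}DZ^2 .
\]
Put $\nu=\theta/(4\lambda)$. By \eqref{eq:lik} and \eqref{eq:crit}, the likelihood ratio of $\beta+\theta/N^2$ to $\beta$ converges in law to $\exp(\nu D-\nu^2\tau(D)/2)$. This variable is positive and has mean one. Le Cam's first lemma gives mutual contiguity.
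\end{proof}

\section{Discrete observations}\label{s:disc}

\begin{proof}[Proof of Theorem~\ref{t:disc}]
Write $\Delta=\Delta_n$ and $Z_N^\theta=B_N+2\theta A_N$. By (R1), $A_N$ is Lipschitz for $\|\cdot\|$, and
\[
|Z^\theta_N(x)-Z_N^\theta(y)|\le C(1+\|x\|+\|y\|)\|x-y\|,
\]
uniformly in $N$ and $\theta\in\Theta$. By (F2) and (F3), the variable $\sup_t(w_N(t)+\|X_t\|)$ is tight, and $(w_N,C_N)$ is tight in $C([0,T],\R^2)$. In particular, $J^{\,d}_{N,n}-J_N\to0$ in probability.

\emph{Step 1: dependence on the parameter.} By \eqref{eq:Y}, $P^\theta_\Delta Y_N=Y_N+\int_0^\Delta P_s^\theta Z_N^\theta\,ds$. Therefore
\[
P^\theta_\Delta Y_N-P^\beta_\Delta Y_N=\int_0^\Delta(P_s^\theta-P_s^\beta)Z_N^\theta\,ds+2(\theta-\beta)\int_0^\Delta P^\beta_sA_N\,ds .
\]
Lemma~\ref{l:stab} gives
\[
|(P_s^\theta-P^\beta_s)Z_N^\theta(x)|\le C|\theta-\beta|\sqrt s\,(1+\|x\|),\qquad|P_s^\beta A_N(x)-A_N(x)|\le C\sqrt s\,(1+\|x\|).
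\]
The same lemma shows that $\Psi$ is continuous. Summing over the grid, we obtain
\begin{equation}\label{eq:Psi}
\Psi(\theta)=\Psi(\beta)-2(\theta-\beta)\bigl(J_{N,n}^{\,d}+e_N(\theta)\bigr),\qquad\sup_{\theta\in\Theta}|e_N(\theta)|=O_\PP(\sqrt\Delta).
\end{equation}
The error $e_N$ is multiplied by $\theta-\beta$, and this is why no relation between $\Delta$ and $r_N$ is needed.

\emph{Step 2: the value at the true parameter.} By \eqref{eq:Y} and the Markov property,
\[
\Psi(\beta)=\frac2{r_N}\sum_mw_N(t_m)\int_{t_m}^{t_{m+1}}\sqrt{C_N}\,dW+\sum_mw_N(t_m)\chi_m,
\]
where
\[
\chi_m:=\int_{t_m}^{t_{m+1}}\bigl(Z_N^\beta(X_s)-\E[Z_N^\beta(X_s)\mid\mathcal F_{t_m}]\bigr)\,ds .
\]
The $\chi_m$ are martingale differences. By Lemma~\ref{l:var},
\[
\E[\chi_m^2\mid\mathcal F_{t_m}]\le C\Delta^2r_N^{-2}(1+\|X_{t_m}\|^2).
\]
Insert the predictable indicators $\mathbf 1\{w_N(t_m)+\|X_{t_m}\|\le L\}$ in the second sum. Its second moment is then at most $C_L\Delta r_N^{-2}$. For large $L$, all the indicators equal one with probability arbitrarily close to one. So the second sum is $O_\PP(\sqrt\Delta/r_N)$.

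In the first sum, replacing $w_N(t_m)$ by $w_N(t)$ changes the stochastic integral by a local martingale with quadratic variation at most
\[
T\sup_tC_N(t)\sup_{|s-t|\le\Delta}|w_N(s)-w_N(t)|^2=o_\PP(1).
\]
Consequently,
\begin{equation}\label{eq:Psibeta}
\frac{r_N}2\Psi(\beta)=\int_0^Tw_N\sqrt{C_N}\,dW+o_\PP(1)=r_NJ_N(\widehat\beta^{\,c}_N-\beta)+o_\PP(1).
\end{equation}
This expression is $O_\PP(1)$, since $J_N$ is tight.

\emph{Step 3: conclusion.} By \eqref{eq:Psi}, \eqref{eq:Psibeta} and the tightness of $1/J_N$, the function $\Psi$ has opposite signs at the endpoints of $\Theta$ with probability tending to one. On that event, $\Psi(\widetilde\beta^{\,d}_{N,n})=0$. Hence
\[
r_N(\widetilde\beta^{\,d}_{N,n}-\beta)=\frac{r_N\Psi(\beta)}{2(J_N+o_\PP(1))}=r_N(\widehat\beta^{\,c}_N-\beta)+o_\PP(1).
\]
The studentized limit now follows from Theorem~\ref{t:student}(ii).
\end{proof}

\begin{thebibliography}{99}
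\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{AMS} C. Amorino, J. Ma{\l}ecki and R. Shevchenko. Drift parameter estimation for interacting particle systems with singular repulsion. arXiv:2610.20090, 2026.
\bibitem{BK} M. Ben Alaya and A. Kebaier. Parameter estimation for the square-root diffusions: ergodic and nonergodic cases. \emph{Stoch. Models} 28 (2012), 609--634.
\bibitem{BS} B. M. Bibby and M. S{\o}rensen. Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1 (1995), 17--39.
\bibitem{CL} E. C\'epa and D. L\'epingle. Diffusing particles with electrostatic repulsion. \emph{Probab. Theory Related Fields} 107 (1997), 429--449.
\bibitem{DH} L. Della Maestra and M. Hoffmann. The LAN property for McKean--Vlasov models in a mean-field regime. \emph{Stochastic Process. Appl.} 155 (2023), 109--146.
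\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32 (2004), 2702--2732.
\bibitem{Gra} L. Grafakos. \emph{Classical Fourier Analysis}, 3rd ed. Springer, 2014.
\bibitem{GLM} A. Guillin, P. Le Bris and P. Monmarch\'e. On systems of particles in singular repulsive interaction in dimension one: log and Riesz gas. \emph{J. \'Ec. polytech. Math.} 10 (2023), 867--916.
\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem{Kar} R. L. Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.} 57 (1995), 11--18.
\bibitem{Kas} R. A. Kasonga. Maximum likelihood theory for large interacting systems. \emph{SIAM J. Appl. Math.} 50 (1990), 865--875.
\bibitem{LMS} J. Lenczewska, J. Ma{\l}ecki and S. So{\l}tysiak. Squared Bessel particle systems with weak repulsion. arXiv:2611.18356, 2026.
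\bibitem{Mal} J. Ma{\l}ecki. Generalized Bessel--Dunkl diffusions. arXiv:2605.23529, 2026.
\bibitem{Ove} L. Overbeck. Estimation for continuous branching processes. \emph{Scand. J. Statist.} 25 (1998), 111--126.
\bibitem{RS} L. C. G. Rogers and Z. Shi. Interacting Brownian particles and the Wigner law. \emph{Probab. Theory Related Fields} 95 (1993), 555--570.
\bibitem{SS} B. S. So and D. W. Shin. Cauchy estimators for autoregressive processes with applications to unit root tests and confidence intervals. \emph{Econometric Theory} 15 (1999), 165--176.
\bibitem{Voi} D. Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory, I. \emph{Comm. Math. Phys.} 155 (1993), 71--92.
\end{thebibliography}

\end{document}
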